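\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cyc}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Polynomial Perturbation and the\\ Fatou--Shishikura Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{intro}

A rational map $f:\PP\to\PP$ of degree $D>1$ has $2D-2$ critical points, and
their orbits limit the number of cycles that can fail to repel. Let $\cyc{x}$
be a cycle of period $\kappa$ and multiplier $\rho=(f^\kappa)'(x)$. We call it
\emph{superattracting}, \emph{attracting}, \emph{indifferent} or
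\emph{repelling} according as $\rho=0$, $0<|\rho|<1$, $|\rho|=1$ or
$|\rho|>1$. An indifferent cycle is \emph{parabolic} when $\rho$ is a root of
unity, say of order $n$, and \emph{irrationally indifferent} in the remaining
case. At a parabolic point there is a local coordinate in which
\begin{equation}\label{nf}
f^\kappa(\zeta)=\rho\,(\zeta+\zeta^{N+1}+\alpha\zeta^{2N+1})+O(\zeta^{2N+2}),
\qquad N=\nu n,
\end{equation}
for an integer $\nu\geq1$, and we put $\beta=\frac{N+1}{2}-\alpha$. Following
Epstein \cite{E}, we give each cycle the weight
\[
\gamma_{\cyc{x}}=
\begin{cases}
0&\text{if $\cyc{x}$ is repelling or superattracting,}\\
1&\text{if $\cyc{x}$ is attracting or irrationally indifferent,}\\
\nu&\text{if $\cyc{x}$ is parabolic and $\Re\beta>0$,}\\
\nu+1&\text{if $\cyc{x}$ is parabolic and $\Re\beta\leq0$,}
\end{cases}
\]
and write $\gamma(f)$ for the sum of all the weights. Two infinite forward
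orbits have the same \emph{tail} if they meet. A tail is \emph{critical} if it
is the tail of the infinite orbit of a critical point, and $\delta(f)$ is the
number of critical tails. The purpose of this note is to give an elementary
proof of Epstein's refinement of the Fatou--Shishikura Inequality:

\begin{theorem}[Epstein]\label{fs}
Every rational map $f$ of degree $D>1$ satisfies $\gamma(f)\leq\delta(f)$.
\end{theorem}

Each superattracting cycle contains a critical point whose orbit is finite, so
the theorem includes the classical bound:

\begin{corollary}[Shishikura]
A rational map of degree $D>1$ has at most $2D-2$ nonrepelling cycles.
\end{corollary}

Fatou \cite{F} and Julia \cite{J} found critical points in attracting and
parabolic basins. To count the other indifferent cycles Fatou perturbed the
map, but he could make only half of them attracting. For polynomials, Douady
and Hubbard \cite{DH} made all of them attracting by a perturbation of higher
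degree, and discarded the added critical points by passing to a
polynomial-like restriction. For rational maps, Shishikura \cite{S} composed
$f$ with a polynomial near the identity, cut off so as to preserve the degree,
and straightened the result by the Measurable Riemann Mapping Theorem. Epstein
\cite{E} obtained Theorem~\ref{fs} without perturbation. He extended
Thurston's contraction principle to quadratic differentials with multiple
poles, which requires classifying the invariant polar parts, computing the
flux of mass through each, and setting aside the Latt\`es maps. Garofali
\cite{G} has recast that argument in the language of sheaves. The extra unit
in the weight $\nu+1$ can also be found inside the parabolic basin. Epstein
remarks in \cite{E2} that this follows from the return maps of the \'Ecalle
cylinders, and quantitative results of this kind are due to Bergweiler
\cite{B} and to Buff and Epstein \cite{BE}.

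We return to perturbation, and observe that no surgery is needed. We compose
$f$ with a polynomial near the identity and let the degree go up. All of the
added critical values then lie in a tiny disk about a single attracting point.
They are of no use to the other cycles. They are of no use to that cycle
either, because Fatou's argument produces a postcritical point in an annulus
\emph{surrounding} the tiny disk. So every cycle is paid for by the original
critical values.

The choice of polynomial, the position of its pole, and the use of
linearization to finite order are taken from Shishikura's construction. Our
contribution is the observation just described, which we have not found in the
literature. The count in parabolic basins is a reduced form of the argument of
\cite{BE}; we prove it in full but claim no novelty for it. Beyond elementary
function theory we use only the classical local theory of a parabolic point,
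recalled in Section~\ref{conformal}. There are no quasiconformal maps, no
quadratic differentials and no exceptional cases. We do not recover Epstein's
injectivity theorem for quadratic differentials, which has other uses, or
Shishikura's bound on Herman rings.

\section{Traps, Tails and Finiteness}\label{traps}

For a rational map $g$, let $S(g)$ be the set of critical values and
$P(g)=\bigcup_{j\geq0}g^j(S(g))$ the postcritical set. The chain rule gives
\begin{equation}\label{chain}
S(f\circ h)=S(f)\cup f(S(h)),
\end{equation}
and in particular $S(g^m)\subseteq P(g)$ for every $m$. A cycle
\emph{attracts} a tail if the corresponding orbits converge to it. No tail is
attracted by two different cycles.

Let $x$ be an attracting periodic point of $g$, of period $\kappa$, and put
$G=g^\kappa$. By a \emph{trap} at $x$ we mean a pair of disks
$\Delta'=\{|\zeta|<r'\}$ and $\Delta=\{|\zeta|<r\}$, where $0<r'<r$ and
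$\zeta$ is a local coordinate vanishing at $x$, such that
\[
G\text{ is injective on }\Delta,\qquad
|G(\zeta)|\leq\lambda|\zeta|\text{ on $\Delta$ for some }\lambda<1,\qquad
G(\Delta)\supseteq\Delta'.
\]
Every attracting periodic point has a trap. Note two properties:
\begin{itemize}
\item[(T1)] Every orbit which meets $\Delta$ converges to $\cyc{x}$, and every
orbit which meets $\Delta-\Delta'$ is infinite.
\item[(T2)] A $g$-orbit which starts in $\Delta'$ never meets
$\Delta-\Delta'$.
\end{itemize}
The first is clear. For the second, suppose that $v\in\Delta'$ and
$g^j(v)\in\Delta$. The $G$-orbit of $g^j(v)$ tends both to $g^j(x)$ and to
$x$, so $\kappa$ divides $j$ and $g^j(v)\in\Delta'$.

The theorem rests on two propositions. The first, proved in
Section~\ref{perturbative}, provides the perturbation.

\begin{proposition}\label{perturb}
Let $f$ be a rational map of degree $D>1$. Let $C$ be a finite union of
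attracting or indifferent cycles, including an irrationally indifferent cycle
$\cyc{x}$, and let $A\supseteq C$ be a finite set. There is a rational map
$g$, of degree greater than $1$, such that:
\begin{itemize}
\item[\rm(a)] $g=f$ on $A$;
\item[\rm(b)] the parabolic cycles in $C$ are parabolic for $g$, with the same
$\nu$ and $\beta$, and the other cycles in $C$ are attracting for $g$;
\item[\rm(c)] $g$ has a trap $\Delta'\subset\Delta$ at $x$ with
$S(g)\subseteq S(f)\cup\Delta'$.
\end{itemize}
\end{proposition}

The second, proved in Section~\ref{conformal}, locates critical orbits in
basins.

\begin{proposition}\label{basins}
Let $g$ be a rational map of degree greater than $1$.
\begin{itemize}
\item[\rm(a)] If $\Delta'\subset\Delta$ is a trap, then $P(g)$ meets
$\Delta-\Delta'$. In particular, every attracting cycle attracts a critical
tail.
\item[\rm(b)] Every parabolic cycle $\cyc{x}$ attracts at least
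$\gamma_{\cyc{x}}$ critical tails.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{fs}]
It is enough to show that $\sum_{\cyc{y}\subseteq C}\gamma_{\cyc{y}}\leq
\delta(f)$ for each finite union $C$ of attracting or indifferent cycles. If
none of them is irrationally indifferent, apply Proposition~\ref{basins} to
$f$.

Otherwise, choose an irrationally indifferent cycle $\cyc{x}\subseteq C$. Put
$A=C\cup\bigcup_{j=0}^{m}f^j(S(f))$, with $m$ so large that the finite orbits
of points of $S(f)$ close up within $m$ steps, and any two orbits of points of
$S(f)$ which meet do so within $m$ steps of each. Take $g$ as in
Proposition~\ref{perturb}. By (b), each cycle in $C$ has the same weight for
$g$ as for $f$. Call a tail of $g$ \emph{old} if it is the tail of a point of
$S(f)$. By (a), the points of $S(f)$ with finite $f$-orbits have finite
$g$-orbits, and those whose $f$-orbits meet have $g$-orbits which meet. Hence
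there are at most $\delta(f)$ old tails.

By Proposition~\ref{basins}, each cycle $\cyc{y}\neq\cyc{x}$ in $C$ attracts
at least $\gamma_{\cyc{y}}$ critical tails of $g$. These are old, because the
critical values of $g$ outside $S(f)$ lie in $\Delta'$ and are attracted to
$\cyc{x}$. Moreover, the $g$-orbit of some $v\in S(g)$ meets $\Delta-\Delta'$.
By (T2) we have $v\notin\Delta'$, so $v\in S(f)$, and by (T1) the cycle
$\cyc{x}$ attracts an old tail too. Adding up gives the inequality.
\end{proof}

\section{Perturbative Considerations}\label{perturbative}

In this section we prove Proposition~\ref{perturb}. The preimage of $x$ in
$\cyc{x}$ is not critical and $D>1$, so $x$ has another preimage, which is not
periodic. After a M\"obius conjugacy we may therefore assume that
\[
f(\infty)=x,\qquad\infty\notin C.
\]
By interpolation, there is a polynomial $p$ of some degree $d\geq2$ which
vanishes on $A-\{\infty\}$, has derivative $1$ at the nonparabolic points of
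$C$, and vanishes to order at least $2N+2$ at each parabolic point of $C$,
where $N$ is as in (\ref{nf}) for that point. For small $t>0$, set
\[
\varepsilon=t^{d-1},\qquad h(z)=z-\varepsilon p(z),\qquad g=f\circ h .
\]

The polynomial $h$ fixes $\infty$ and each finite point of $A$, which gives
(a). Along a parabolic cycle in $C$ the maps $f$ and $g$ agree up to order
$2N+1$, so (\ref{nf}) is unchanged. For any other cycle in $C$, the multiplier
is multiplied by $1-\varepsilon$ once for each point of the cycle. This gives
(b).

From now on $\kappa$ and $\rho$ are the period and multiplier of $x$ under
$f$. Since $\rho$ is not a root of unity, the terms of degrees $2,\dots,d$ in
the return map can be removed one at a time by polynomial changes of variable.
Thus we may fix a local coordinate $\zeta$ at $x$, independent of $t$, with
\begin{equation}\label{lin}
f^\kappa(\zeta)=\rho\zeta+O(\zeta^{d+1}).
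\end{equation}

We first locate the added critical values. If $b$ is the leading coefficient
of $p$, then
\[
t\,h(w/t)=w-t^dp(w/t)\longrightarrow w-bw^d\qquad\text{as }t\to0,
\]
coefficient by coefficient, all these polynomials having degree $d$. The
finite critical values of the limit are the numbers $(1-\frac1d)w$ with
$dbw^{d-1}=1$, and none of them is zero. So for some $c>0$ and all small $t$,
every point of $S(h)$ has modulus at least $c/t$. As $f(\infty)=x$, there is a
constant $K$, independent of $t$, such that
\[
f(S(h))\subseteq\Delta'=\{|\zeta|<Kt\}.
\]
By (\ref{chain}), $S(g)\subseteq S(f)\cup\Delta'$.

It remains to check that $\Delta'$ and $\Delta=\{|\zeta|<2Kt\}$ form a trap
for $G=g^\kappa$. Since $\infty\notin\cyc{x}$, the quotient $G(\zeta)/\zeta$
is holomorphic in $(\varepsilon,\zeta)$ near $(0,0)$. It equals
$(1-\varepsilon)^\kappa\rho$ when $\zeta=0$, and $\rho+O(\zeta^d)$ when
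$\varepsilon=0$ by (\ref{lin}). Hence on $\overline{\Delta}$
\[
\frac{G(\zeta)}{\zeta}
=(1-\varepsilon)^\kappa\rho+O(\varepsilon|\zeta|)+O(|\zeta|^d)
=(1-\varepsilon)^\kappa\rho+O(\varepsilon t).
\]
For small $t$ it follows that
$\frac12<|G(\zeta)/\zeta|\leq1-\frac{\varepsilon}{2}$ on $\overline\Delta$.
The upper bound is the required contraction. The lower bound gives $|G|>Kt$ on
$\partial\Delta$, so $G(\Delta)\supseteq\Delta'$ by Rouch\'e's Theorem.
Finally, $G'\to\rho$ uniformly on $\Delta$ as $t\to0$, so $G$ is injective on
this disk. This proves (c). \qed

\section{Conformal Considerations}\label{conformal}

It remains to prove Proposition~\ref{basins}. In both parts we continue
inverse branches for as long as the postcritical set allows, and then use the
following remark.

\begin{lemma}\label{dense}
If a rational map $G$ of degree greater than $1$ is injective on an open set
$\Omega$, then $\Omega$ is not dense in $\PP$.
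\end{lemma}

\begin{proof}
Take disjoint disks $U_1,U_2$ which $G$ maps homeomorphically onto the same
disk $U$. If $\Omega$ were dense, then $G(\Omega\cap U_1)$ and
$G(\Omega\cap U_2)$ would be open and dense in $U$, and so would meet.
\end{proof}

Such a set is bounded in a suitable M\"obius coordinate, so the theorems of
Cauchy, Liouville and Vitali apply to holomorphic maps into $\Omega$.

\begin{proof}[Proof of Proposition \ref{basins}{\rm(a)}]
Suppose that $P(g)$ misses $\Delta-\Delta'$. We claim that for each $m\geq0$
the branch $\phi_m$ of $G^{-m}$ fixing $x$ is defined on all of $\Delta$. This
is trivial for $m=0$. Given $\phi_m$, the formula
$\phi_{m+1}=\phi_m\circ(G|_\Delta)^{-1}$ defines the next branch on $\Delta'$.
The finitely many critical values of $G^{m+1}$ in $\Delta$ lie in $\Delta'$,
so $G^{m+1}$ is a covering over an annulus $\{s<|\zeta|<r\}$ with $s<r'$.
Lifting radii extends $\phi_{m+1}$ to $\Delta$, as claimed.

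Since $\phi_m=\phi_{m+1}\circ G$, the sets $\phi_m(\Delta)$ increase with $m$,
and $G$ is injective on each of them. By Lemma~\ref{dense} and Cauchy's
estimate, the derivatives $\phi_m'(x)=G'(x)^{-m}$ are bounded. This is absurd,
as $|G'(x)|<1$. The last assertion of (a) follows from (T1).
\end{proof}

Now let $x$ be a parabolic point of $g$, with $g^\kappa$ in the form
(\ref{nf}), and put $F=g^{\kappa n}$. Substituting (\ref{nf}) shows that
\[
Z(\zeta)=\frac1n\Bigl(-\frac{1}{N\zeta^N}+\beta\log\zeta\Bigr)
\qquad\text{satisfies}\qquad Z\circ F=Z+1+O(\zeta^{N+1}).
\]
For $1\leq k\leq2N+1$, consider the sectors
$V_k=\{0<|\zeta|<r_0,\ |N\arg\zeta-k\pi|<\frac{3\pi}{4}\}$, and on $V_k$ use
this determination of $\arg\zeta$ in $\log\zeta$. We recall the classical
theorem on \emph{Fatou coordinates} (see \cite[\S10]{M} and \cite[\S21]{IY}).
For small $r_0$ there are univalent maps $\Phi_k:V_k\to\C$ with
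\begin{equation}\label{fatou}
\Phi_k(F(\zeta))=\Phi_k(\zeta)+1\ \text{ if }\zeta,F(\zeta)\in V_k,
\qquad\quad \Phi_k=Z+o(1)\ \text{ as }\zeta\to0.
\end{equation}
They are obtained by summing the error $O(\zeta^{N+1})$ along forward orbits
for odd $k$, and along backward orbits for even $k$. For large $R$, the
inverse $\psi_k$ of $\Phi_k$ is defined on
$\Sigma=\{|\arg(w-R)|<\frac{2\pi}{3}\}$ for odd $k$ and on $-\Sigma$ for even
$k$. It tends to $x$ as $w\to\infty$ in that sector, and satisfies
\begin{equation}\label{psi}
F(\psi_k(w))=\psi_k(w+1).
\end{equation}

For even $k$, equation (\ref{psi}) extends $\psi_k$ to a holomorphic map
$\C\to\PP$. For odd $k$, equation (\ref{fatou}) extends $\Phi_k$ from
$\psi_k(\Sigma)$ to the \emph{basin} $B_k=\bigcup_mF^{-m}(\psi_k(\Sigma))$.
This consists of the points with infinite $F$-orbit converging to $x$ in the
direction $\arg\zeta=k\pi/N$. The basins $B_1,B_3,\dots,B_{2N-1}$ are
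disjoint, while
\begin{equation}\label{monodromy}
B_{2N+1}=B_1\qquad\text{and}\qquad\Phi_{2N+1}=\Phi_1+2\pi i\beta/n .
\end{equation}
Since $g^\kappa$ rotates directions by $\rho$, the map $g$ permutes the
$\kappa N$ basins at the points of $\cyc{x}$ in $\nu$ cycles, each of length
$\kappa n$.

\begin{lemma}\label{continue}
Let $k$ be odd, and let $H$ be the plane or an open upper or lower half-plane.
If $H$ is disjoint from $\Phi_k(P(g)\cap B_k)$, then $\psi_k$ continues from
$H\cap\Sigma$ to a univalent map $H\to B_k$ satisfying {\rm(\ref{psi})} and
$\Phi_k\circ\psi_k=\mathrm{id}$.
\end{lemma}

\begin{proof}
On the convex set $H\cap\{\Re w>R-m\}$ the map $w\mapsto\psi_k(w+m)$ omits
$P(g)$, so it lifts under $F^m$. Choose the lift which agrees with $\psi_k$
for $\Re w>R$. These lifts take values in $B_k$, they are compatible as $m$
increases, and the two identities persist by analytic continuation.
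\end{proof}

By (\ref{psi}), $F$ maps $\psi_k(H)$ injectively into itself. So $H=\C$ is
impossible, by Lemma~\ref{dense} and Liouville's Theorem. Thus every basin
$B_k$ meets $P(g)$, and $\cyc{x}$ attracts at least $\nu$ critical tails, one
for each cycle of basins. To finish, we \emph{assume that it attracts exactly
$\nu$}, and show that $\Re\beta>0$.

Under this assumption any two points $v,v'\in P(g)\cap B_k$ satisfy
$g^i(v)=g^j(v')$ for some $i,j$. Necessarily $i\equiv j \pmod{\kappa n}$, so
$\Phi_k(v)-\Phi_k(v')\in\Z$. Hence $\Im\Phi_k$ takes a single value $y_k$ on
$P(g)\cap B_k$, and by (\ref{monodromy})
\begin{equation}\label{sum}
\frac{2\pi}{n}\Re\beta\;=\;y_{2N+1}-y_1\;=
\sum_{k=2,4,\dots,2N}(y_{k+1}-y_{k-1}).
\end{equation}
We show that every term of this sum is positive. Fix an even $k$, and put
\[
H^+=\{\Im w>y_{k+1}\},\qquad H^-=\{\Im w<y_{k-1}\}.
\]
Let $\psi^\pm:H^\pm\to B_{k\pm1}$ be the continuations of $\psi_{k\pm1}$ given
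by Lemma~\ref{continue}. Their images are disjoint: they lie in different
basins if $N>1$, and on opposite sides of the level $\Im\Phi_1=y_1$ if $N=1$.
Therefore $F$ is injective on $\Omega=\psi^+(H^+)\cup\psi^-(H^-)$, and
$\Omega$ is not dense.

\begin{lemma}\label{transition}
There are holomorphic maps $\theta^\pm:H^\pm\to\C$ such that
$\psi_k\circ\theta^\pm=\psi^\pm$ and $\theta^\pm(w+1)=\theta^\pm(w)+1$, with
$\theta^\pm(w)-w\to0$ uniformly as $\Im w\to\pm\infty$.
\end{lemma}

\begin{proof}
We construct $\theta=\theta^+$, the other case being symmetric. Let
$\Im w\to+\infty$ with $|\Re w|<1$. By (\ref{fatou}), the point
$\zeta=\psi^+(w)$ has $N\arg\zeta\to k\pi+\frac\pi2$. So it lies in
$V_k\cap V_{k+1}$, where the two determinations of $Z$ agree, and
$\theta(w)=\Phi_k(\psi^+(w))=w+o(1)$. This map commutes with unit translation,
so it extends to a half-plane $\{\Im w>Y_0\}$ and has the stated properties
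there.

We must continue it to $H^+$. Put $\zeta_m(w)=\psi^+(w-m)$. For $\Im w>Y_0$ we
have $\zeta_m(w)=\psi_k(\theta(w)-m)$, which tends to $x$ and eventually lies
in $V_k$. The maps $\zeta_m$ take values in $\Omega$, so by Vitali's Theorem
they tend to $x$ locally uniformly on all of $H^+$. Now
$F(\zeta_{m+1})=\zeta_m\neq x$, and near $x$ the map $F$ adds $1+o(1)$ to
$-1/(nN\zeta^N)$. It follows that $nNm\,\zeta_m^N\to1$ locally uniformly.
Hence, if $U\Subset H^+$ is a rectangle meeting $\{\Im w>Y_0\}$ and $m$ is
large, the connected set $\zeta_m(U)$ lies in the union of the disjoint
sectors $V_2,V_4,\dots,V_{2N}$, and so in $V_k$. Then
$\Phi_k\circ\zeta_m+m$ continues $\theta$ to $U$. Such rectangles exhaust
$H^+$, and the identities persist by analytic continuation.
\end{proof}

\begin{lemma}\label{area}
$y_{k+1}>y_{k-1}$.
\end{lemma}

\begin{proof}
Since $\psi_k\circ\theta^\pm=\psi^\pm$, the maps $\theta^\pm$ are injective
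and their images are disjoint. The union of these images is not dense in $\C$.
Indeed, $\psi_k$ maps it onto $\Omega$, which is not dense, whereas
$\psi_k(\C)$ is dense by Liouville's Theorem. Passing to the cylinder $\C/\Z$,
we obtain two univalent maps whose images are disjoint and miss a disk $E$, of
area $a>0$.

Fix $\eta>0$ and let $Y$ be large. By Rouch\'e's Theorem,
$\theta^+(\{\Im w>Y\})$ covers $\{\Im w>Y+\eta\}$, and
$\theta^-(\{\Im w<-Y\})$ covers $\{\Im w<-Y-\eta\}$. Therefore
\[
\theta^+(\{y_{k+1}<\Im w<Y\}),\qquad
\theta^-(\{-Y<\Im w<y_{k-1}\}),\qquad E
\]
are disjoint subsets of the band $\{|\Im w|\leq Y+\eta\}$ in $\C/\Z$. Neither
map decreases the area of a horizontal band, because
\[
\int_0^1|(\theta^\pm)'(s+iy)|^2\,ds\;\geq\;
\Bigl|\int_0^1(\theta^\pm)'(s+iy)\,ds\Bigr|^2=1 .
\]
So $(Y-y_{k+1})+(Y+y_{k-1})+a\leq2(Y+\eta)$. As $\eta$ is arbitrary,
$y_{k+1}-y_{k-1}\geq a$.
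\end{proof}

By (\ref{sum}) and Lemma~\ref{area}, $\Re\beta>0$. Consequently a parabolic
cycle with $\Re\beta\leq0$ attracts at least $\nu+1$ critical tails, and
Proposition~\ref{basins}(b) is proved. \qed

\end{document}
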